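\documentclass[12pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ccwe}{ccwe}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A maximum principle for the invariants\\ of Clifford groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bannai, Oura and Zhao proved that the conjugate invariants of the complex
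Clifford group $\X_m$ are spanned by the weight enumerators of doubly-even
self-dual codes. We give a short proof by an extremal argument: a doubly-even
code whose full weight enumerator has the largest inner product, in absolute
value, with a given nonzero invariant must be self-dual. The proof is
self-contained and covers every genus and every degree. A variant of it proves
the Weight Enumerator Conjecture of Nebe, Rains and Sloane for finite form rings.
\end{abstract}

\section{Motivation and Background}

Our aim is to simplify the proof of the main theorem of Bannai--Oura--Zhao
\cite{BOZ}, which is Theorem~\ref{thm:main} below. It describes, in terms of
binary codes, the polynomials in $2^m$ variables and their conjugates that are
fixed by the complex Clifford group. One consequence, conjectured by
Zhu--Kueng--Grassl--Gross \cite{ZKGG}, is that a Clifford orbit cannot be a
projective $4$-design without being a $5$-design.

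The case without conjugate variables is due to Runge \cite{Runge}, who used
Siegel modular forms. Nebe--Rains--Sloane \cite{NRS01} found an elementary
proof, the simplest earlier one that we know. It is the proof followed in
\cite{BOZ}; it was extended to codes over rings in \cite{NRS06} and translated
to Weil representations in \cite{Bieker}. When the two degrees both equal $t$,
the theorem also follows from the description of the Clifford commutant. This
was obtained by Gross--Nezami--Walter \cite{GNW} for $m\ge t-1$ and by
Bittel--Eisert--Leone--Mele--Oliviero \cite{BELMO} for all $m$, through the
classification of orbits on tuples of Pauli operators.

The proof of Nebe--Rains--Sloane has three stages. First the invariants of a
parabolic subgroup are determined and rewritten as weight enumerators by
M\"obius inversion. Next the Hadamard element, averaged over that subgroup, is
computed as a matrix on those enumerators. Finally the fixed space of the matrix
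is found by a lemma on triangular operators, or by an induction that yields an
exact averaging formula \cite[Lemmas 4.7, 4.8 and Theorem 4.10]{NRS01}.

We replace these stages by Lemma~\ref{lem:max}, whose proof takes half a page.
To show that self-dual codes span, one need not expand an invariant in
enumerators. It is enough to find one self-dual code to which it is not
orthogonal, and the code with the largest inner product will do. So we need no
spanning set for the parabolic invariants, no M\"obius inversion, no averaged
operator and no count of codes. Two ingredients come from the proof of
\cite[Lemma 4.7]{NRS01}: the MacWilliams transform is applied to a single row,
and $\GL(m,2)$ is transitive on nonzero vectors. Our contribution is the
extremal choice, after which these ingredients only have to determine a sign.

Sections 2--4 contain the whole proof. Section 5 is not needed for it, and shows
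what else the change of viewpoint gives. Nebe--Rains--Sloane conjectured that the
spanning theorem holds for every finite form ring. They proved this Weight
Enumerator Conjecture under additional hypotheses, for instance for quasi-chain
rings \cite{NRS04,NRS06}. We prove the general case, of which we know no
earlier proof.

\section{Complex Clifford group}

Fix integers $m\ge1$ and $N_1,N_2\ge0$, and put $N=N_1+N_2$ and $V=\FF_2^N$.
The definitions in this section and the next are those of \cite{BOZ}.

\begin{definition}
Index the standard basis $e_u$ of $\CC^{2^m}$ by $u\in\FF_2^m$. The
\emph{complex Clifford group} $\X_m\le U(2^m)$ has three kinds of generators:
\begin{enumerate}
\item $d_S\colon e_u\mapsto i^{u^TSu}e_u$, where $S$ is a symmetric $m\times m$
integer matrix and $u$ is read as a vector of integers $0,1$;
\item $p_{g,b}\colon e_u\mapsto e_{gu+b}$, where $g\in\GL(m,2)$ and $b\in\FF_2^m$;
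\item $H=\frac1{\sqrt2}\left[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right]
\otimes I_2\otimes\dots\otimes I_2$.
\end{enumerate}
\end{definition}

Let $\gamma\in\X_m$ act on $T=(\CC^{2^m})^{\otimes N}$ by the unitary operator
$\gamma^{\otimes N_1}\otimes\bar\gamma^{\otimes N_2}$. For a binary $m\times N$
matrix $M$ with columns $u_1,\dots,u_N$, put
$e_M=e_{u_1}\otimes\dots\otimes e_{u_N}$. These vectors form an orthonormal
basis of $T$. We identify $M$ with its tuple of rows $(c_1,\dots,c_m)\in V^m$,
and write $e_A=\sum_{M\in A}e_M$ for $A\subseteq V^m$.

\section{Weight enumerators}

\begin{definition}
A \emph{code of length $(N_1,N_2)$} is a subspace $C$ of $V$. The \emph{weight}
$\wt(c)$ of $c\in V$ is the number of ones among its first $N_1$ entries minus
the number among its last $N_2$ entries. The code $C$ is \emph{doubly-even} if
$4\mid\wt(c)$ for all $c\in C$, and \emph{self-dual} if $C=C^\perp$ for the dot
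product. Two codes are \emph{equivalent} if a coordinate permutation in
$S_{N_1}\times S_{N_2}$ carries one to the other.
\end{definition}

For $v,c\in V$ we have
\begin{equation}\label{eq:wt}
\wt(v+c)\equiv\wt(v)+\wt(c)+2(v\cdot c)\pmod 4 .
\end{equation}
In particular $C\subseteq C^\perp$ for every doubly-even code. A self-dual code
has only words of even weight, so it contains the all-one word $\one$.

\begin{definition}
Let $P$ be the space of polynomials that are homogeneous of degree $N_1$ in the
variables $x_u$ ($u\in\FF_2^m$) and of degree $N_2$ in their conjugates. Define
a linear surjection $\pi\colon T\to P$ by
\[
\pi(e_{u_1}\otimes\dots\otimes e_{u_N})
=x_{u_1}\cdots x_{u_{N_1}}\,\bar x_{u_{N_1+1}}\cdots\bar x_{u_N}.
\]
The \emph{full weight enumerator} of genus $m$ of a code $C$ is $e_{C^m}$, and
its \emph{complete conjugate weight enumerator} is $\ccwe(C(m))=\pi(e_{C^m})$.
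\end{definition}

The group $\X_m$ acts on $P$ by substitution, the $x_u$ transforming like the
$e_u$, and $\pi$ is equivariant. We reprove the easy half of the theorem.

\begin{lemma}[\cite{NRS01,BOZ}]\label{lem:inv}
If $C$ is doubly-even and self-dual, then $e_{C^m}$, and hence $\ccwe(C(m))$,
is invariant under $\X_m$.
\end{lemma}

\begin{proof}
For $M=(c_1,\dots,c_m)$ the definitions give
\begin{gather*}
d_Se_M=i^{\sum_kS_{kk}\wt(c_k)}(-1)^{\sum_{k<l}S_{kl}\,c_k\cdot c_l}e_M,
\qquad p_{g,b}\,e_M=e_{gM+b\one},\\
He_M=2^{-N/2}\sum_{v\in V}(-1)^{v\cdot c_1}e_{(v,c_2,\dots,c_m)}.
\end{gather*}
Thus $d_S$ fixes each $e_M$ with $M\in C^m$, and $p_{g,b}$ permutes these vectors
because $\one\in C$. Summing the last formula gives the MacWilliams identity,
valid for every code $C$:
\begin{equation}\label{eq:mw}
He_{C^m}=2^{-N/2}|C|\;e_{C^\perp\times C^{m-1}}.
\end{equation}
For self-dual $C$ the right side is $e_{C^m}$.
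\end{proof}

\section{\texorpdfstring{The ring of conjugate invariants of $\X_m$}{The ring of conjugate invariants}}

For $f=\sum_Mf(M)e_M\in T$ and $A\subseteq V^m$, write
\[
f(A)=\sum_{M\in A}f(M)=\langle f,e_A\rangle .
\]

\begin{lemma}[Maximum principle]\label{lem:max}
Let $f\in T$ be a nonzero invariant of $\X_m$, and let $C$ maximize $|f(C^m)|$
among all doubly-even codes. Then $f(C^m)\ne0$ and $C$ is self-dual.
\end{lemma}

\begin{proof}
Invariance under $p_{g,0}$ says that $f(gM)=f(M)$ for $g\in\GL(m,2)$. Invariance
under $d_S$ with $S=\operatorname{diag}(1,0,\dots,0)$ says that $f(M)=0$ unless
the first row of $M$ has weight divisible by $4$.

Take $M$ of least rank with $f(M)\neq0$, and let $D$ be its row space. The
matrices with row space $D$ are row equivalent, so $f$ has the value $f(M)$ on
all of them. Every nonzero word of $D$ is the first row of one of them, so $D$
is doubly-even. The other matrices in $D^m$ have smaller rank. Hence $f(D^m)$ is
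a positive multiple of $f(M)$, and the maximum is not zero. Rescale $f$ so that
$f(C^m)=1$.

The set $C^\perp\times C^{m-1}$ is partitioned into $C^m$ and cosets
$B=(v+C)\times C^{m-1}$ with $v\in C^\perp\setminus C$. We claim that
$\re f(B)\le0$ for each of these. If $4\nmid\wt(v)$, then by \eqref{eq:wt} no
word of $v+C$ has weight divisible by $4$, and $f(B)=0$. If $4\mid\wt(v)$, then
$E=C+\langle v\rangle$ is doubly-even by \eqref{eq:wt}. The group $\GL(m,2)$ is
transitive on the nonzero elements of $E^m/C^m\cong\FF_2^m$, one of which is
$B$. Therefore
\[
f(E^m)=1+(2^m-1)f(B),
\]
and the claim follows from $|f(E^m)|\le1$.

Since $H$ is unitary and fixes $f$, identity \eqref{eq:mw} now gives
\[
\frac{2^{N/2}}{|C|}=f(C^\perp\times C^{m-1})=1+\sum_B\re f(B)\le1 .
\]
So $\dim C\ge N/2$. As $C\subseteq C^\perp$, the code $C$ is self-dual.
\end{proof}

\begin{theorem}[Bannai--Oura--Zhao \cite{BOZ}]\label{thm:main}
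The polynomials $\ccwe(C(m))$, one for each equivalence class of doubly-even
self-dual codes $C$ of length $(N_1,N_2)$, span the $\X_m$-invariant conjugate
polynomials of degree $(N_1,N_2)$. They form a basis when
$m+1\ge(N_1+N_2)/2$.
\end{theorem}

\begin{proof}
The vectors $e_{C^m}$, with $C$ doubly-even and self-dual, are invariant by
Lemma~\ref{lem:inv}. By Lemma~\ref{lem:max} no nonzero invariant is orthogonal
to all of them. So they span the invariants in $T$. Every invariant in $P$ is the
image of one in $T$, because $\pi$ restricts to an equivariant isomorphism
$(\ker\pi)^\perp\to P$. Equivalent codes have the same $\ccwe$, and the first
assertion follows.

Let $m+1\ge N/2$. For each $C$ we can then choose $M\in C^m$ whose rows,
together with $\one$, span $C$. The monomial $\pi(e_M)$ occurs in $\ccwe(C(m))$.
If it occurs in $\ccwe(D(m))$ for a self-dual code $D$, then some column
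permutation $\sigma\in S_{N_1}\times S_{N_2}$ moves $M$ into $D^m$. Since
$\one\in D$, we get $\sigma C\subseteq D$, and so $\sigma C=D$. Thus each
polynomial in our list has a monomial that occurs in none of the others.
\end{proof}

\begin{remark}
The matrix in \cite[Lemma 4.7]{NRS01} involves the number $2^{2r}-1$ of
self-orthogonal codes containing $C$ with index $2$, where $r=N/2-\dim C$. The
arXiv version of \cite{BOZ} uses the same number for doubly-even codes, where it
needs a harmless correction: the code $\langle(11|11)\rangle$ has $r=1$ but only
two doubly-even extensions. No such number enters the proof above.
\end{remark}

The codes needed for the application to designs were found in \cite{BOZ} by
exhaustive search. They can also be listed by hand.

\begin{example}
Let $C$ be doubly-even and self-dual of length $(t,t)$ with $t\in\{4,5\}$. Put
$A=\{a:(a|0)\in C\}$ and $B=\{b:(0|b)\in C\}$. The two projections of $C$ are
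$A^\perp$ and $B^\perp$, so $C$ is given by an isomorphism
$A^\perp/A\to B^\perp/B$ that preserves Hamming weights modulo $4$. Every nonzero
word of $A$ has weight $4$, which forces $\dim A=\dim B\le1$.

If $A=0$, then unit vectors go to unit vectors, since the only possible word of
weight $5$ is $\one$, the image of $\one$. So $C$ is equivalent to a sum of $t$
copies of $g_{1,1}=\langle(1|1)\rangle$. If $A\neq0$ and $t=4$, then
$A=B=\langle1111\rangle$. Here $S_4$ induces every automorphism of
$A^\perp/A\cong\FF_2^2$, so there is exactly one class $g_{4,4}$. If $A\ne0$ and
$t=5$, we may take $A=B=\langle11110\rangle$. The only coset in $A^\perp/A$ of
weight $1$ modulo $4$ is that of $00001$. Hence $(00001|00001)\in C$, and $C$ is
equivalent to $g_{4,4}\oplus g_{1,1}$.
\end{example}

\begin{remark}
Put $Q=\sum_ux_u\bar x_u$ and $F=\ccwe(g_{4,4}(m))$. For $u\ne0$ the monomial
$x_u^4\bar x_0^4$ occurs in $F$ but not in $Q^4$. So for every $m\ge1$ the
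invariants of degrees $(4,4)$ and $(5,5)$ have the bases $Q^4,F$ and $Q^5,QF$.
The orbit of a unit vector is a projective $t$-design exactly when each invariant
of degree $(t,t)$ takes at that vector its mean value over the unit sphere. Since
$Q=1$ on the sphere, the conditions for $t=4$ and $t=5$ coincide.
\end{remark}

\section{The Weight Enumerator Conjecture}

From now on $R$ is a finite ring and $V$ is a finite left $R$-module. A finite
representation of a form ring \cite[Section 2]{NRS04} supplies the following
data, and we use nothing else about it.
\begin{enumerate}
\item A nonsingular biadditive form $\beta\colon V\times V\to\QQ/\ZZ$, a unit
$\epsilon\in R$, and an anti-automorphism $J$ of $R$ with $J^2$ inner, such that
$\beta(rv,w)=\beta(v,r^Jw)$ and $\beta(v,w)=\beta(w,\epsilon v)$.
\item A group $\Phi$ of maps $V\to\QQ/\ZZ$ that contains $v\mapsto\beta(v,rv)$
and $v\mapsto\phi(rv)$ for all $r\in R$ and $\phi\in\Phi$. For each $\phi\in\Phi$
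there is an $r\in R$ such that $\phi(v+w)-\phi(v)-\phi(w)=\beta(v,rw)$ for all
$v,w$.
\end{enumerate}

\begin{definition}[\cite{NRS04}]
A submodule $C$ is \emph{isotropic} if $C\subseteq C^\perp$ and every
$\phi\in\Phi$ vanishes on $C$. An idempotent $\iota$ is \emph{symmetric} if
$\iota R\cong\iota^JR$, that is, if $\iota=ts$ and $\iota^J=st$ for some
$t\in\iota R\iota^J$ and $s\in\iota^JR\iota$. The \emph{Clifford--Weil group}
acts on $\CC[V]$ and is generated by $e_v\mapsto e_{rv}$ for $r\in R^\times$, by
$e_v\mapsto\exp(2\pi i\phi(v))e_v$ for $\phi\in\Phi$, and by
\[
h_{\iota,s}\colon e_v\mapsto|\iota V|^{-1/2}\sum_{w\in\iota V}
\exp(2\pi i\beta(w,sv))\,e_{w+(1-\iota)v}
\]
for symmetric $\iota$.
\end{definition}

We keep the notations $e_A$ and $f(A)$, now for $A\subseteq V$. If $C$ is
isotropic, the data above descend to $W=C^\perp/C$. The next lemma is the usual
isotropic lift (compare \cite{NRS06,MS}).

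\begin{lemma}\label{lem:lift}
The generators are unitary. They commute with the map $\CC[W]\to\CC[V]$ that
sends the basis vector of a coset $v+C$ to the sum $e_{v+C}$.
\end{lemma}

\begin{proof}
Only $h_{\iota,s}$ needs comment. We have $s\iota C=\iota^JC$, and
$\beta(w,\iota^Jc)=\beta(w,c)$ for $w\in\iota V$. So for any submodule $C$, the
left annihilator of $\iota C$ under the form $\beta(w,sv)$ on $\iota V$ is
$\iota C^\perp$. In particular this form is nonsingular, $h_{\iota,s}$ is
unitary, and $|\iota W|=|\iota V|/|\iota C|^2$. For $v\in C^\perp$, summing over
$C=\iota C\oplus(1-\iota)C$ gives
\[
h_{\iota,s}\,e_{v+C}=\frac{|\iota C|}{|\iota V|^{1/2}}
\sum_{w\in\iota C^\perp/\iota C}\exp(2\pi i\beta(w,sv))\,e_{w+(1-\iota)v+C}.
\qedhere
\]
\end{proof}

We use the basic structure theory of finite rings and two standard facts.
First, the generators of a cyclic module $Rv$ are exactly the elements of
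$R^\times v$ (a lemma of Bass; see \cite[Proposition 5.1]{Wood}). Second, let
$\mu(D)=\mu(0,D)$ be the M\"obius function of the lattice of submodules. Then
$\mu(D)\ne0$ if and only if $D$ is semisimple. Indeed, $\mu$ vanishes unless $D$
is a join of atoms, and the lattice of a semisimple module is a product of
subspace lattices, each contributing a factor $(-1)^nq^{n(n-1)/2}$
\cite[Sections 3.8--3.10]{Stanley}.

\begin{theorem}\label{thm:wec}
The invariants of the Clifford--Weil group in $\CC[V]$ are spanned by the vectors
$e_C$, where $C$ is a self-dual isotropic submodule.
\end{theorem}

\begin{proof}
These vectors are invariant by Lemma~\ref{lem:lift} with $W=0$. Given an
invariant $f\ne0$, we must find a self-dual isotropic $C$ with $f(C)\ne0$.

\emph{Step 1: the extremal choice.}
The value $f(v)$ depends only on $Rv$, and it is zero unless $Rv$ is isotropic.
If $Rv$ is minimal subject to $f(v)\ne0$, then $f(Rv)\ne0$. So we can choose an
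isotropic $C$ that is maximal under inclusion subject to $f(C)\neq0$. By
Lemma~\ref{lem:lift}, the function $v+C\mapsto f(v+C)$ is an invariant on
$C^\perp/C$. Replace $V$ by this module and rescale. Now $f(0)=1$, while
$f(D)=0$ for every isotropic $D\neq0$, and we must show that $V=0$.

M\"obius inversion gives $\sum_{v:\,Rv=D}f(v)=\mu(D)$ for every isotropic $D$.
Hence every semisimple isotropic submodule is cyclic, and
\begin{equation}\label{eq:f}
f(v)=\begin{cases}\mu(Rv)/|R^\times v|&\text{if $Rv$ is isotropic,}\\
0&\text{otherwise.}\end{cases}
\end{equation}
(This quotient is familiar from the homogeneous weight \cite{GS}.) In particular,
$f(v)\le0$ whenever $Rv$ is simple.

\emph{Step 2: $V$ is semisimple.}
Let $U$ be the sum of the simple isotropic submodules. By \eqref{eq:f}, $f$ is
supported on $U$. So $f=h_{1,1}f$ is constant on $U^\perp$, with value $f(0)=1$.
Thus $U^\perp$ has no simple submodule. Hence $U^\perp=0$ and $V=U$.

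\emph{Step 3: the sign.}
Suppose $V\neq0$, and take a primitive idempotent $\kappa$ with
$A=\kappa V\ne0$. For $0\ne a\in A$, the module $Ra$ is a semisimple quotient of
$R\kappa$, hence simple, and so $f(a)\le0$. On the other hand, the coefficient of
$e_0$ in $h_{\iota,s}f=f$ gives
\begin{equation}\label{eq:poisson}
f(\iota V)=|\iota V|^{1/2}\qquad\text{for every symmetric $\iota$.}
\end{equation}
If $\kappa$ is symmetric, this contradicts $f(A)\le1$.

Otherwise, by Krull--Schmidt, there is a primitive idempotent $\lambda$
orthogonal to $\kappa$ with $\lambda R\cong\kappa^JR\not\cong\kappa R$. Since
$J^2$ is inner, $\lambda^JR\cong\kappa R$, and so $\iota=\kappa+\lambda$ is
symmetric. Let $B=\lambda V$ and let $S$ be the simple quotient of $R\lambda$.
Then $RB$ is the $S$-isotypic component of $V$. It is self-orthogonal, because
$\lambda^JR\lambda\subseteq\rad R$ annihilates $V$. It is also a sum of isotropic
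submodules by Step 2. So it is isotropic, and therefore cyclic by Step 1. Thus
$RB$ is a quotient of the factor $\Mat_n(\FF_q)$ of $R/\rad R$ that acts on $S$,
and
\[
|B|\le|\lambda\Mat_n(\FF_q)|=q^n=|S|.
\]
For $a\in A$ and $0\ne b\in B$ we have $R(a+b)=Ra\oplus Rb$, where $Rb\cong S$
and $Ra$ is zero or a simple module not isomorphic to $S$. By \eqref{eq:f},
$f(a+b)$ is either $0$ or $-f(a)/(|S|-1)$. There are at most $|S|-1$ such $b$, so
$f(a+B)=\theta_af(a)$ with $0\le\theta_a\le1$. Summing over $a\in A$ gives
$f(\iota V)\le1$, again contrary to \eqref{eq:poisson}.
\end{proof}

\begin{remark}
On $\CC[V^N]=\CC[V]^{\otimes N}$, the generators for the orthogonal sum $V^N$ are
the $N$-th tensor powers of those for $V$. Apply Theorem~\ref{thm:wec} to $V^N$
and project to polynomials, as in the proof of Theorem~\ref{thm:main}. It follows
that the invariant ring of the Clifford--Weil group is spanned by the complete
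weight enumerators of self-dual isotropic codes. This is the main theorem of
\cite{NRS04} with the quasi-chain hypothesis removed. Negating $\beta$ and each
$\phi$ on the last $N_2$ summands gives the same statement for conjugate
invariants of degree $(N_1,N_2)$.
\end{remark}

\end{document}
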